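\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Ruelle's theorem for Dyson potentials]{On a short proof of Ruelle's theorem for long-range Dyson potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Enter, Fern\'andez, Makhmudov and Verbitskiy proved that, at high temperature, the transfer operator of the Dyson potential has an integrable eigenfunction for every decay exponent $\alpha>1$, and a continuous one for $\alpha>3/2$. We give a short elementary proof. Jensen's inequality bounds the normalized iterates of the operator from below, and their pointwise lower limit is the eigenfunction. The only estimate required is a linear bound on the magnetization in an external field. For ferromagnets the same proof works up to the critical point and shows that the exponent $3/2$ is sharp.
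\end{abstract}
\maketitle

\section{Introduction}

Thermodynamic formalism attaches two kinds of measures to a potential on a one-sided shift space. A Gibbs state $\nu$ on the half-line $\Z_+$ is an eigenmeasure of the dual of the transfer operator $\La$. An equilibrium state $\mu_+$ is shift invariant and describes the system on the whole line. The density of $\mu_+$ with respect to $\nu$, when there is one, is an eigenfunction of $\La$. By the theorems of Ruelle \cite{Ruelle} and Walters \cite{W75}, a continuous density exists if the potential has summable variations. For Dyson's couplings $\beta k^{-\alpha}$ \cite{Dyson}, this means $\alpha>2$.

Three works go beyond that range. Johansson, \"Oberg and Pollicott \cite{JOP} found a continuous eigenfunction for subcritical ferromagnets with $\alpha>3/2$, using the random-cluster representation and tail bounds for cluster sizes. Van Enter, Fern\'andez, Makhmudov and Verbitskiy \cite{EFMV} treated all $\alpha>1$ under Dobrushin's condition. They restore the bonds across the origin one at a time and control the resulting densities by Gaussian concentration and moment bounds. They then extract limits with the theorems of de la Vall\'ee Poussin, Dunford--Pettis and Arzel\`a--Ascoli. Makhmudov \cite{M} carried this scheme to all subcritical ferromagnets by means of the log-Sobolev inequality of Bauerschmidt and Dagallier \cite{BD}.

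Our proof of the main theorem of \cite{EFMV} uses none of these tools. Let $\lambda$ be the leading eigenvalue, $Z_n(0)$ the free partition function of $n$ spins, and $W_n$ the interaction between the first $n$ spins and all the others. Spin-flip symmetry and Jensen's inequality give
\[
\lambda^{-n}\La^n\one\;\ge\;\lambda^{-n}Z_n(0)\;=\;\int e^{-W_n}\,d\nu\;\ge\;\exp\Bigl(-\int W_n\,d\nu\Bigr).
\]
The right-hand side involves only two-point functions, and it stays away from zero. By Fatou's lemma, $\liminf_n\lambda^{-n}\La^n\one$ is then a positive integrable eigenfunction. For $\alpha>3/2$, its continuity follows from the mean value theorem.

Several ingredients come from earlier work. Lemma \ref{lem:D} is a case of Dobrushin's comparison theorem \cite{Dob,Fol}, and we include a standard coupling proof (cf.\ \cite{DS}). The mean interaction across a cut was bounded through summable correlations in \cite{EFMV,M}, and the square summability of the induced field is what produces the exponent $3/2$ in \cite{JOP,EFMV}. Cioletti, Lopes and Stadlbauer \cite{CLS} obtained eigenfunctions from the \emph{upper} limit of $\lambda^{-n}\La^n\one$ and the reverse Fatou lemma, for instance in the Bowen class. Lower bounds on the iterates of a transfer operator are a classical tool \cite{LY}, and so are entropy comparisons of Gibbs measures (cf.\ \cite{BLP}). The simplification here is that, with the lower limit, a first-moment bound on $W_n$ is all one needs for existence.

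The remaining sections are arranged as follows.
\begin{itemize}
\item Sections \ref{sec:I} and \ref{sec:II} contain the definitions, the textbook facts that we quote, and the magnetization bound.
\item Section \ref{sec:main} states Theorem \ref{thm:A}, on the Dyson model, and Theorem \ref{thm:B}, on general interactions.
\item Section \ref{sec:proofs} proves the two theorems, independently of each other.
\item Section \ref{sec:final} treats the whole subcritical regime and the sharpness of $3/2$.
\end{itemize}

\section{Basic notions I: Gibbs measures and transfer operators}\label{sec:I}

Fix $\alpha>1$ and $\beta\in\R$, and put
\[
J_0=0,\qquad J_k=\beta|k|^{-\alpha}\quad(k\in\Z\setminus\{0\}),\qquad
\kappa=\sum_{k\in\Z}|J_k|=2|\beta|\zeta(\alpha).
\]

\subsection{Gibbs measures}
Let $V\subset\Z$ and let $b=(b_i)_{i\in V}$ be bounded. A probability measure $p$ on $\{\pm1\}^V$ is a \emph{Gibbs measure on $V$ with field $b$} if, for each finite $\Lambda\subset V$, the conditional law of $\sigma_\Lambda$ given the other spins is proportional to
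\[
\exp\Bigl(\sum_{\{i,j\}\subset V,\ \{i,j\}\cap\Lambda\ne\emptyset}J_{i-j}\sigma_i\sigma_j+\sum_{i\in\Lambda}b_i\sigma_i\Bigr).
\]
In particular, the conditional mean of $\sigma_i$ given the other spins is
\[
t_i(\sigma,b)=\tanh\Bigl(b_i+\sum_{j\in V}J_{i-j}\sigma_j\Bigr).
\]
Flipping all spins turns $p$ into a Gibbs measure with field $-b$. Conditioning on $\sigma_j=s$ turns it into a Gibbs measure on $V\setminus\{j\}$ with field $(b_i+sJ_{i-j})_i$.

\subsection{Transfer operators and equilibrium states}
Let $S$ be the left shift on $X_+=\{\pm1\}^{\Z_+}$, where $\Z_+=\{0,1,\dots\}$. The \emph{Dyson potential} and its \emph{transfer operator} are
\[
\phi(x)=\sum_{k\ge1}J_kx_0x_k,\qquad \La f(x)=\sum_{a=\pm1}e^{\phi(ax)}f(ax).
\]
The \emph{Gibbs states} of $\phi$ are the zero-field Gibbs measures on $\Z_+$. The \emph{equilibrium states} are the $S$-invariant probability measures $\mu$ that maximize $\ent(\mu)+\int\phi\,d\mu$, where $\ent$ is the Kolmogorov--Sinai entropy. The maximum is the pressure $P(\phi)$, and we write $\lambda=e^{P(\phi)}$.

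We quote three standard facts. They hold for all $\alpha>1$ and all $\beta$.
\begin{itemize}
\item[(F1)] There is a Gibbs state $\nu$ of $\phi$ with $\int\La f\,d\nu=\lambda\int f\,d\nu$ for all Borel $f\ge0$ \cite{W01,CLS}. It charges every cylinder.
\item[(F2)] If $\mu$ is $S$-invariant, then $\ent(\mu)=-\int\log\mu(x_0\,|\,x_1,x_2,\dots)\,d\mu\le\log2$ \cite[Chapter 4]{W82}.
\item[(F3)] The shift-invariant extension of an equilibrium state to $\{\pm1\}^\Z$ is a zero-field Gibbs measure on $\Z$. This is the variational principle of Lanford and Ruelle \cite[Theorem 15.39]{Geo}.
\end{itemize}

\section{Basic notions II: Dobrushin's comparison}\label{sec:II}

For the Dyson interaction, the Dobrushin condition assumed in \cite{EFMV} is $\kappa<1$. We use it only through the next lemma. The symbol $*$ denotes convolution on $\Z$, and sequences indexed by $V$ are extended by zero.

\begin{lem}\label{lem:D}
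Let $\kappa<1$. There is a sequence $G\ge0$ on $\Z$ with $\chi:=\sum_kG_k<\infty$ such that, for every $V\subset\Z$:
\begin{itemize}
\item[(a)] there is at most one zero-field Gibbs measure on $V$;
\item[(b)] every Gibbs measure $p$ on $V$ with field $b$ satisfies $\bigl|\int\sigma_i\,dp\bigr|\le(G*|b|)_i$ for $i\in V$.
\end{itemize}
\end{lem}

\begin{proof}
Take $G=\sum_{n\ge0}|J|^{*n}$, so that $\chi=1/(1-\kappa)$. Let $p,p'$ be Gibbs measures on $V$ with fields $b,b'$. For a coupling $(\sigma,\sigma')$ of $p$ and $p'$, put $d_i=\mathbb E|\sigma_i-\sigma_i'|$. The couplings form a weak$^*$ compact set, so we can choose one that minimizes $\sum_i2^{-|i|}d_i$.

Fix $i\in V$ and an independent uniform variable $U$ on $[-1,1]$. Replace $\sigma_i$ by $\sgn(t_i(\sigma,b)-U)$ and $\sigma'_i$ by $\sgn(t_i(\sigma',b')-U)$. By the Gibbs property, the result is again a coupling of $p$ and $p'$. The numbers $d_j$ with $j\neq i$ are unchanged, so minimality gives
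\[
d_i\le\mathbb E\,|t_i(\sigma,b)-t_i(\sigma',b')|\le|b_i-b_i'|+(|J|*d)_i .
\]
Iterating this $N$ times leaves a remainder of at most $2\kappa^N$. Hence $d\le G*|b-b'|$. For (a), take $b=b'=0$. For (b), let $p'$ be the spin flip of $p$; then $2|\int\sigma_i\,dp|\le d_i\le2(G*|b|)_i$.
\end{proof}

\section{Main results: Eigenfunctions and equivalence of Gibbs measures}\label{sec:main}

\subsection{The Dyson model}
The first result is \cite[Theorem C]{EFMV}, in the full range of temperatures proved there and for both signs of $\beta$.

\begin{mainthm}\label{thm:A}
Let $\alpha>1$ and $2|\beta|\zeta(\alpha)<1$.
\begin{itemize}
\item[(i)] The potential $\phi$ has exactly one Gibbs state $\nu$ and exactly one equilibrium state $\mu_+$.
\item[(ii)] The measures $\mu_+$ and $\nu$ are equivalent. The density $d\mu_+/d\nu\in L^1(\nu)$ is bounded away from zero and is an eigenfunction of $\La$ with eigenvalue $\lambda$.
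\item[(iii)] If $\alpha>3/2$, the density has a continuous positive version, which satisfies the eigenvalue equation at every point.
\end{itemize}
\end{mainthm}

\subsection{General interactions}
In \cite{EFMV}, part (ii) is deduced from a criterion for general interactions. We do not need that criterion, but it too has a short proof.

Let $E$ be a finite set and let $\Phi=(\Phi_\Lambda)$ be an interaction on $E^\Z$, indexed by the finite sets $\Lambda\subset\Z$, with
\[
\sup_i\sum_{\Lambda\ni i}\|\Phi_\Lambda\|_\infty<\infty,\qquad
\sup_i\sum_{\Lambda\ni i}(|\Lambda|-1)(\max\Phi_\Lambda-\min\Phi_\Lambda)<2 .
\]
By Dobrushin's uniqueness theorem \cite[Theorem 8.7 and Proposition 8.8]{Geo}, $\Phi$ has exactly one Gibbs measure, and so does every interaction obtained by deleting terms from $\Phi$. List the finite sets with $\min\Lambda<0\le\max\Lambda$ as $\Lambda_1,\Lambda_2,\dots$. Let $\nu^{(n)}$ be the Gibbs measure after deleting the $\Phi_{\Lambda_k}$ with $k>n$, and $\mu^{(n)}$ the one after deleting those with $k\le n$. Thus $\mu^{(0)}$ belongs to $\Phi$, and $\nu^{(0)}$ to the two decoupled half-lines.

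\begin{mainthm}\label{thm:B}
Put $\rho_k=\sup_{n\ge1}|\int\Phi_{\Lambda_k}\,d\nu^{(n)}|$ and suppose that $\sum_k\rho_k<\infty$. Then the densities $d\nu^{(n)}/d\nu^{(0)}$ converge in $L^1(\nu^{(0)})$, and $\mu^{(0)}$ is equivalent to $\nu^{(0)}$. The same statement holds with the letters $\mu$ and $\nu$ interchanged.
\end{mainthm}

\begin{remark}
Convergence in $L^1$ implies uniform integrability. So Theorem \ref{thm:B} contains Theorems E and F of \cite{EFMV}, as well as the absolute continuity drawn from them through Theorem D there. Their additional hypothesis, that the oscillations of the $\Phi_{\Lambda_k}$ be square summable, is not needed.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:A}}
Let $\nu$ be given by (F1), and put
\[
h_n=\lambda^{-n}\La^n\one,\qquad h=\liminf_{n\to\infty}h_n .
\]
We first write $h_n$ as a partition function. For $b\in\R^n$ and $x\in X_+$, let
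\begin{gather*}
Z_n(b)=\sum_{\sigma\in\{\pm1\}^n}\exp\Bigl(\sum_{1\le i<j\le n}J_{j-i}\sigma_i\sigma_j+\sum_{i=1}^nb_i\sigma_i\Bigr),\\
b_i(x)=\sum_{j\ge0}J_{i+j}x_j\quad(1\le i\le n),\qquad
W_n(x)=\sum_{0\le i<n\le j}J_{j-i}x_ix_j .
\end{gather*}
At a preimage $y=\sigma_n\cdots\sigma_1x$ of $x$ under $S^n$, the sum $\sum_{k<n}\phi(S^ky)$ is the exponent in $Z_n(b(x))$, and $W_n(y)=\sum_ib_i(x)\sigma_i$. Therefore
\begin{equation}\label{eq:Z}
\La^n\one(x)=Z_n(b(x)),\qquad \La^n(e^{-W_n})(x)=Z_n(0).
\end{equation}

\smallskip\noindent\textit{Part (i).}
By Lemma \ref{lem:D}(a) with $V=\Z_+$, the measure $\nu$ is the only Gibbs state. By (F3) and Lemma \ref{lem:D}(a) with $V=\Z$, there is at most one equilibrium state. We construct one in the next part.

\smallskip\noindent\textit{Part (ii). The lower bound.}
Let $i\ne j$. Conditioned on $x_j=\pm1$, the measure $\nu$ is Gibbs on $\Z_+\setminus\{j\}$ with field $(\pm J_{l-j})_l$. So Lemma \ref{lem:D}(b) gives $|\int x_ix_j\,d\nu|\le(G*|J|)_{i-j}$. At most $k$ of the pairs in $W_n$ have $j-i=k$, and $k|J_k|\le|\beta|$. Hence
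\[
\int W_n\,d\nu\le\sum_{k\ge1}k|J_k|\,(G*|J|)_{-k}\le|\beta|\chi\kappa=:K .
\]
Pairing $\sigma$ with $-\sigma$ and using $\cosh\ge1$, we get $Z_n(b)\ge Z_n(0)$. Now \eqref{eq:Z}, (F1) and Jensen's inequality yield
\begin{equation}\label{eq:key}
h_n\;\ge\;\lambda^{-n}Z_n(0)\;=\;\int e^{-W_n}\,d\nu\;\ge\;e^{-K}.
\end{equation}

\smallskip\noindent\textit{The eigenfunction.}
By \eqref{eq:key}, $h\ge e^{-K}$ everywhere. Since $\int h_n\,d\nu=1$, Fatou's lemma gives $\int h\,d\nu\le1$. As $\La$ is a finite sum with positive weights,
\[
\La h\le\liminf_n\La h_n=\lambda h .
\]
By (F1), the two sides have the same finite integral. Thus $\La h=\lambda h$ holds $\nu$-almost everywhere. The probability measure $\mu_+:=h\nu/\int h\,d\nu$ is equivalent to $\nu$, with density at least $e^{-K}$.

\smallskip\noindent\textit{The equilibrium state.}
It remains to make the usual check that $\mu_+$ is an equilibrium state. Put $g=e^{\phi}h/(\lambda\,h\circ S)$, so that $\sum_ag(ax)=1$ for $\nu$-almost every $x$. By (F1), for $a=\pm1$ and Borel $B\subset X_+$,
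\[
\mu_+(x_0=a,\ Sx\in B)=\int_Bg(ax)\,d\mu_+(x).
\]
Summing over $a$ shows that $\mu_+$ is invariant. The same identity then says that $g(x)=\mu_+(x_0\,|\,x_1,x_2,\dots)$. With $u=\log h$ we have
\[
\log g=\phi-P(\phi)+u-u\circ S,
\]
so $u-u\circ S$ is $\mu_+$-integrable by (F2). Its integral is zero, by dominated convergence: the truncations $u_M=\min(u,M)$ are bounded and satisfy $|u_M-u_M\circ S|\le|u-u\circ S|$. Hence (F2) gives $\ent(\mu_+)+\int\phi\,d\mu_+=P(\phi)$.

\smallskip\noindent\textit{Part (iii).}
Put $r_i=\sum_{k\ge i}|J_k|=O(i^{1-\alpha})$ for $i\ge1$. Since $\alpha>3/2$, we have $r\in\ell^2$. The derivative $\partial\log Z_n/\partial b_i$ is the mean of $\sigma_i$ under the Gibbs measure on $\{1,\dots,n\}$ with field $b$. By Lemma \ref{lem:D}(b) and Young's inequality,
\[
\|\nabla\log Z_n(b)\|_2\le\bigl\|G*|b|\bigr\|_2\le\chi\|b\|_2 .
\]
Let $x,y\in X_+$ agree in their first $m\ge0$ coordinates. Then $b(x)$ and $b(y)$ lie in the Euclidean ball of radius $\|r\|_2$, and $|b_i(x)-b_i(y)|\le2r_{i+m}$. By \eqref{eq:Z} and the mean value theorem, for every $n$,
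\[
|\log h_n(x)-\log h_n(y)|\le2\chi\|r\|_2\Bigl(\sum_{i>m}r_i^2\Bigr)^{1/2}=:\varepsilon_m .
\]
Taking lower limits, we obtain $h(x)\le e^{\varepsilon_m}h(y)$. Since $h$ is finite somewhere, the case $m=0$ shows that it is bounded. Since $\varepsilon_m\to0$, it is continuous. The continuous functions $\La h$ and $\lambda h$ agree almost everywhere and $\nu$ charges every cylinder, so they agree everywhere. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Put $U_n=\sum_{k\le n}\Phi_{\Lambda_k}$ and $f_n=e^{-U_n}/\int e^{-U_n}\,d\nu^{(0)}$. Its conditional laws in volumes containing $\Lambda_1,\dots,\Lambda_n$ show that $f_n\nu^{(0)}$ is Gibbs for the interaction that defines $\nu^{(n)}$. By uniqueness, $\nu^{(n)}=f_n\nu^{(0)}$. For $n>m\ge1$, the normalizing constants cancel in
\begin{equation}\label{eq:ent}
\int(f_n-f_m)\log\frac{f_n}{f_m}\,d\nu^{(0)}
=\int(U_n-U_m)\,d\bigl(\nu^{(m)}-\nu^{(n)}\bigr)\le2\sum_{k>m}\rho_k .
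\end{equation}
The left-hand side is the sum of the two relative entropies between $\nu^{(n)}$ and $\nu^{(m)}$. By Pinsker's inequality it is at least $\|f_n-f_m\|_{L^1(\nu^{(0)})}^2$. So $f_n$ converges in $L^1(\nu^{(0)})$ to some $f$.

Now take $m=1$ in \eqref{eq:ent} and let $n\to\infty$ along a subsequence on which $f_n\to f$ almost everywhere. The integrand on the left is non-negative and tends to $+\infty$ where $f=0$. By Fatou's lemma, $f>0$ almost everywhere.

In each finite volume, the conditional laws prescribed for $\nu^{(n)}$ converge uniformly to those of $\Phi$. So $f\nu^{(0)}$ is Gibbs for $\Phi$, and it equals $\mu^{(0)}$. For the second statement, start from $\mu^{(0)}$ and replace $U_n$ by $-U_n$. The limit is then Gibbs for the decoupled interaction, and it equals $\nu^{(0)}$. \qed

\section{Final remarks}\label{sec:final}

The proof of Theorem \ref{thm:A} used the smallness of $\beta$ only through Lemma \ref{lem:D}. For ferromagnets, classical results give that lemma up to the critical point, and so we also recover the eigenfunction theorems of \cite{JOP,M} for the Dyson potential. Let $\beta_c$ be the supremum of those $\beta\ge0$ for which the zero-field Gibbs measure on $\Z$ is unique.

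\begin{prop}
The conclusions of Lemma \ref{lem:D}, and hence those of Theorem \ref{thm:A}, hold for $0\le\beta<\beta_c$.
\end{prop}

\begin{proof}
Let $G_k$ be the mean of $\sigma_0\sigma_k$ under the zero-field Gibbs measure on $\Z$. Aizenman, Barsky and Fern\'andez \cite{ABF} proved that $\sum_kG_k<\infty$ for $\beta<\beta_c$; see also \cite[Theorem 2.1]{DCT}.

Let $V$ be finite, and let $m_i(b)$ be the mean of $\sigma_i$ in the field $b$. This function is odd, and it is increasing in $b$ by the FKG inequality \cite[Chapter 3]{FV}. So $|m_i(b)|\le m_i(|b|)$. By the GHS inequality \cite{GHS}, the function $t\mapsto m_i(t|b|)$ is concave on $[0,1]$. It vanishes at $0$, and its slope there is $\sum_j\langle\sigma_i\sigma_j\rangle_V|b_j|$, where $\langle\cdot\rangle_V$ is the zero-field mean. By Griffiths' second inequality \cite[Chapter 3]{FV}, $\langle\sigma_i\sigma_j\rangle_V\le G_{i-j}$. This proves (b) for finite $V$.

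For infinite $V$, condition on the spins outside $[-N,N]$. This changes $b_j$ by at most $\sum_{|l|>N}J_{j-l}$, and (b) follows by dominated convergence as $N\to\infty$. Finally, (b) shows that the stochastically largest and smallest zero-field Gibbs measures on $V$ have the same one-site marginals. They therefore coincide, which gives (a).
\end{proof}

The lower bound \eqref{eq:key} also shows that the restriction on $\alpha$ in Theorem \ref{thm:A}(iii) is necessary for ferromagnets, as was conjectured in \cite{JOP,EFMV}.

\begin{prop}
If $1<\alpha\le3/2$ and $0<\beta<\beta_c$, then $\La$ has no non-negative continuous eigenfunction.
\end{prop}

\begin{proof}
Suppose $f\not\equiv0$ is one. By (F1), its eigenvalue is $\lambda$. It is positive on a cylinder of some length $n$, so $f=\lambda^{-n}\La^nf>0$ everywhere. It follows that $h_n\le\max f/\min f$ for all $n$.

At the configuration $x\equiv+1$ we have $b_i(x)=r_i$. Griffiths' first inequality says that $\langle\prod_{i\in A}\sigma_i\rangle_V\ge0$ for $A\subset V$. With $V=\{1,\dots,n\}$, this and \eqref{eq:key} give
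\[
h_n(x)=\lambda^{-n}Z_n(0)\Bigl\langle\prod_{i=1}^n(\cosh r_i+\sigma_i\sinh r_i)\Bigr\rangle_V
\ge e^{-K}\prod_{i=1}^n\cosh r_i .
\]
The product diverges because $\sum_ir_i^2=\infty$ for $\alpha\le3/2$. This is a contradiction.
\end{proof}

The summability of $G$ is essential to our bound on $\int W_n\,d\nu$, and we make no claim for $\beta\ge\beta_c$. By \eqref{eq:key}, however, a positive integrable eigenfunction exists whenever $\sup_n\int W_n\,d\nu<\infty$. It would be interesting to know for which $\alpha$ this holds at the critical point.

\end{document}
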